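\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\w}{\mathbf{w}}
\DeclareMathOperator{\cl}{cl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Zeros of Tutte's dichromate and the Peierls condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We characterize the classes of matroids whose multivariate Tutte polynomials have no complex zeros at large $|q|$. They are the classes in which the number of connected $k$-element sets through an element is at most exponential in $k$. The same condition characterizes zero-freeness at small weights. On the flow side of a graph it is the classical Peierls condition, an exponential bound on the number of bonds through an edge. Thus the Peierls condition alone, with no assumption on degrees, expansion or the cycle space, bounds the complex roots of the flow polynomial. We prove the theorem for pairs of matroids, so that it applies to the trivariate Tutte polynomial of a signed graph and bounds its flow roots uniformly in the $2$-torsion. We also prove a linear bound on the characteristic roots of any matroid represented by a matrix with sparse rows, confirming conjectures of Jackson and Sokal on binary matroids and on flow polynomials.
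\end{abstract}

\section{Introduction}

Goodall, Litjens, Regts and Vena~\cite{GLRV} showed that the flows and colorings of a signed graph are counted by one polynomial, its trivariate Tutte polynomial, and that this is an invariant of a pair of matroids. We ask where such polynomials vanish.

For a matroid $M=(E,r)$ and complex weights $\w=(w_e)_{e\in E}$, the \emph{multivariate Tutte polynomial} is
\[
\ZZ_M(q;\w)=\sum_{D\subseteq E}\w^D q^{-r(D)},\qquad \w^D=\prod_{e\in D}w_e .
\]
With all weights equal to $-1$ it gives the characteristic polynomial $\chi_M(q)=q^{r(E)}\ZZ_M(q;-1)$. Chromatic and flow polynomials of graphs arise from cycle matroids and bond matroids respectively.

Sokal~\cite{sokal01} proved that for graphs of maximum degree $\Delta$ the chromatic roots lie in a disc of radius $O(\Delta)$. The constant has been improved~\cite{FP,JPR}, and the result extends to general complex weights~\cite{JPS}. Some hypothesis is needed, since both chromatic roots and flow roots are unbounded even for planar graphs~\cite{sokal04}. Degree is not a matroid invariant, however, and bounding it does not help with flows. We identify the hypothesis that is both necessary and sufficient in the multivariate setting.

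\paragraph{Matroids}
A family of subsets of $E$ has \emph{growth at most $\lambda$}, where $\lambda\geq1$, if for every $k\geq 1$ each element of $E$ lies in at most $\lambda^{k-1}$ members of size $k$. A nonempty set $K\subseteq E$ is \emph{connected} if $M|K$ is a connected matroid.

\begin{theorem}\label{thm:main}
For a class $\mathcal M$ of loopless matroids the following are equivalent.
\begin{enumerate}[(a)]
\item There is $\Lambda$ such that the connected sets of every $M\in\mathcal M$ have growth at most $\Lambda$.
\item There is $R$ such that $\ZZ_M(q;\w)\neq0$ whenever $M\in\mathcal M$, $|q|\geq R$ and all $|w_e|\leq1$.
\item There is $\varepsilon>0$ such that $\ZZ_M(q;\w)\neq0$ whenever $M\in\mathcal M$, $|q|\geq1$ and all $|w_e|\leq\varepsilon$.
\item There are a real $q<0$ and $\varepsilon>0$ such that $\ZZ_M(q;\w)\neq0$ whenever $M\in\mathcal M$ and all $|w_e|\leq\varepsilon$.
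\end{enumerate}
If $\mathcal M$ consists of bond matroids of graphs, or of duals of frame matroids of signed graphs, then these conditions are also equivalent to a uniform bound on the growth of the bonds.
\end{theorem}

In particular, zero-freeness for small weights at a single negative value of $q$ forces all complex characteristic roots to be bounded.

\paragraph{Flows}
An exponential bound on the number of bonds through an edge is the input to Peierls' argument. Zero-freeness has so far required more. The usual proofs write the partition function as a gas of polymers whose compatibility is decided pair by pair. This is possible when minimal cutsets are geometrically connected, as in Procacci and Scoppola~\cite{PS}, or when the graph is an expander, as in Helmuth, Jenssen and Perkins~\cite{HJP}. In a general graph the natural polymers are the connected sets of the bond matroid, and pairwise compatible ones need not be jointly compatible. Theorem~\ref{thm:main} shows that no additional hypothesis is needed. The complex flow roots of a bridgeless graph are bounded by a polynomial in the growth of its bonds (Corollary~\ref{cor:graphflow}). For signed graphs we obtain a bound that is uniform over the polynomials belonging to the different $2$-torsion subgroups (Corollary~\ref{cor:signed}).

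Easo, Severo and Tassion~\cite{EST} proved that an infinite graph satisfies the Peierls condition exactly when it percolates uniformly for some $p<1$. Combined with their theorem, ours shows that on every such graph the wired random-cluster measure is analytic near $p=1$ (Appendix~\ref{app:rc}).

\paragraph{Short bases}
Jackson and Sokal proposed another matroid substitute for degree. For a binary matroid, take the least $\ell$ such that the cocycle space has a basis of sets of size at most $\ell$. They conjectured that the characteristic roots are $O(\ell)$, and in particular that the flow roots of a graph are $O(\ell)$ when its cycle space is generated by cycles of length at most $\ell$; see~\cite[Conjectures 41 and 42]{jackson03} and~\cite{JS}. For cycle matroids $\ell$ is the maxmaxflow, and Royle and Sokal~\cite{RS} proved the bound for series-parallel graphs. Theorem~\ref{thm:sparse} proves both conjectures, over any field, with the bound $7\ell+3$.

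\paragraph{Method}
Our inductions follow Dobrushin~\cite{dobrushin} (see also~\cite{SS}) in bounding a ratio of partition functions by induction on the set of available elements. The quantity bounded here is the partition function of a contraction. In place of a neighborhood we remove a set that maximizes a supermodular function, and we expand what remains by M\"obius inversion. The converse combines a positive expansion in Crapo's beta invariant with a harmonic measure estimate.

\paragraph{Summary of results}
Table~\ref{table:summary} lists the zero-free regions obtained. We have not optimized the constants.

\begin{table}[ht]
\centering
\begin{tabular}{|p{5.6cm}|p{5.9cm}|c|}
\hline
Hypothesis & Region without zeros & \\ \hline
connected sets of growth $\leq\Lambda$ & $|q|\geq1$, $|w_e|\leq 1/(32\Lambda^2)$ & Theorem~\ref{thm:small}\\ \hline
the same, and $|D|\leq d\,r(D)$ for all $D$ & $|q|\geq(32W\Lambda d)^{8d^2}$, $|w_e|\leq W$ & Theorem~\ref{thm:large}\\ \hline
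at most $\ell$ nonzero entries per row & $|q|\geq 7\ell+3$, $w_e=-1$ & Theorem~\ref{thm:sparse}\\ \hline
\end{tabular}
\caption{Zero-free regions for a loopless matroid. The first two rows hold for matroid pairs, with $q=q_1q_2$ and $|q_1|,|q_2|\geq1$.}\label{table:summary}
\end{table}

\paragraph{Organization}
Section~\ref{sec:matroids} fixes notation and proves the counting lemmas. Section~\ref{sec:zerofree} establishes the zero-free regions and Section~\ref{sec:converse} the converse. Section~\ref{sec:flows} draws the consequences for flows and colorings, and Section~\ref{sec:sparse} treats short bases.

\section{Signed graphs and their matroids}\label{sec:matroids}

\subsection{Matroid pairs}

For matroid terminology see~\cite{oxley}. Let $\M=(M_1,M_2)$ be a pair of matroids on a finite set $E$, with rank functions $r_1$ and $r_2$. We call $\M$ loopless if both matroids are. For nonzero $q_1,q_2$ put
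\[
\ZZ_\M(q_1,q_2;\w)=\sum_{D\subseteq E}\w^D\psi(D),\qquad \psi(D)=q_1^{-r_1(D)}q_2^{-r_2(D)} .
\]
This is a multivariate form of the linking polynomial of Welsh and Kayibi~\cite{WK}. A single matroid $M$ is the case $M_1=M_2=M$, $q_2=1$.

A \emph{separator} of $K\subseteq E$ is a set $S\subseteq K$ with $r_i(K)=r_i(S)+r_i(K\setminus S)$ for $i=1,2$. Equivalently, no circuit of $M_1$ or $M_2$ contained in $K$ meets both $S$ and $K\setminus S$. The minimal nonempty separators partition $K$ and are its \emph{components}. A set with exactly one component is \emph{connected}. Components are connected, and so are the circuits of either matroid.

\begin{definition}
The \emph{growth} $\Lambda(\M)$ is the least $\Lambda\geq1$ such that the connected sets of $\M$ have growth at most $\Lambda$. For disjoint $U,Y\subseteq E$, we say that $Y$ is \emph{rooted at $U$} if every component of $U\cup Y$ meets $U$.
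\end{definition}

\subsection{Signed graphs}

Let $\Sigma=(\Gamma,\sigma)$ be a signed graph with underlying graph $\Gamma=(V,E)$. Write $M=M(\Gamma)$ for its cycle matroid and $F=F(\Sigma)$ for its frame matroid~\cite{zas82}. The \emph{bonds} of $\Gamma$ and of $\Sigma$ are the cocircuits of $M$ and of $F$. If all edges are positive then $F=M$.

For $f:V\to\R$ and an edge $e=uv$, with the order of its ends fixed, let $(\delta f)(e)=f(u)-\sigma(e)f(v)$. The image of $\delta$ is the row space of a real representation of $F$. Hence the bonds of $\Sigma$ are the minimal supports of nonzero vectors $\delta f$.

The trivariate Tutte polynomial of~\cite{GLRV} is
\[
T_\Sigma(X,Y,Z)=\sum_{A\subseteq E}(X-1)^{r_M(E)-r_M(A)}(Y-1)^{|A|-r_F(A)}(Z-1)^{r_F(A)-r_M(A)} .
\]
For $X,Y,Z\neq1$ put $s=(Y-1)/(Z-1)$ and $t=(X-1)(Z-1)$. Using $r(E\setminus D)=r(E)-|D|+r^*(D)$ for the second equality, we have
\begin{align}
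T_\Sigma(X,Y,Z)&=(X-1)^{r_M(E)}\,\ZZ_{(F,M)}(s,t;Y-1)\label{eq:primal}\\
&=(X-1)^{r_M(E)}(Y-1)^{|E|}s^{-r_F(E)}t^{-r_M(E)}\,\ZZ_{(F^*,M^*)}(s,t;X-1).\label{eq:dual}
\end{align}
Define the polynomial
\[
\Phi_\Sigma(s,t)=s^{|E|-r_F(E)}t^{|E|-r_M(E)}\,\ZZ_{(F^*,M^*)}(s,t;-1).
\]
By~\cite{GLRV}, for a finite abelian group $G$ the number of nowhere-zero $G$-flows of $\Sigma$ is $\Phi_\Sigma(|2G|,|G|/|2G|)$. Fixing $t$ to be a power of $2$ gives, up to rescaling the variable, the flow polynomials of DeVos, Rollov\'a and \v{S}\'amal~\cite{DRS}.

\subsection{Counting connected sets}

\begin{lemma}\label{lem:rooted}
If $\Lambda(\M)\leq\Lambda$ and $U\subseteq E$, then
\[
\sum_{Y\text{ rooted at }U}(2\Lambda)^{-|Y|}\leq(4\Lambda)^{|U|}.
\]
\end{lemma}

\begin{proof}
Order $U$. Assign each component of $U\cup Y$ to its first element in $U$, and assign $\emptyset$ to the other elements of $U$. This assignment determines $Y$. Therefore
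\[
\sum_Y(2\Lambda)^{-|U|-|Y|}\leq\Big(1+\sum_{k\geq1}\Lambda^{k-1}(2\Lambda)^{-k}\Big)^{|U|}=(1+1/\Lambda)^{|U|}\leq2^{|U|}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:density}
If $\M$ is loopless and $\Lambda(\M)\leq\Lambda$, then $|D|\leq6\Lambda\,r_i(D)$ for all $D\subseteq E$ and $i=1,2$.
\end{lemma}

\begin{proof}
Put each element of $D$ in a random set $S$ independently with probability $p=1/(3\Lambda)$. Given that $e\in S$, the probability that $S$ contains a circuit of $M_i$ through $e$ is at most $\sum_{k\geq2}(\Lambda p)^{k-1}=1/2$. So the expected number of coloops of $M_i|S$ is at least $p|D|/2$. This number never exceeds $r_i(D)$.
\end{proof}

A \emph{$2$-cover} of a set $K$ is a family of sets with union $K$ and connected intersection graph, in which each element of $K$ lies in at most two members.

\begin{lemma}\label{lem:cover}
Let $\mathcal C$ have growth at most $\lambda$. If every member of $\mathcal K$ with at least two elements has a $2$-cover by members of $\mathcal C$, then $\mathcal K$ has growth at most $(4\lambda)^4$.
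\end{lemma}

\begin{proof}
Let $K\in\mathcal K$ contain $e$ and have size $k\geq2$. Process its elements in a queue that starts with $e$. At each element, list the members of the cover that contain it and have not yet been listed, and append their new elements to the queue in a fixed order. All of $K$ is reached.

The set $K$ is determined by three pieces of data. The number of members listed at each element has at most $3^k$ possibilities. The sequence of sizes of the listed members has sum at most $2k$, so has at most $2^{2k}$ possibilities. Given these, there are at most $\lambda^{2k}$ choices for the members themselves. The product is at most $(4\lambda)^{2k}\leq(4\lambda)^{4(k-1)}$.
\end{proof}

\begin{lemma}\label{lem:pair}
If $\Lambda(M_1),\Lambda(M_2)\leq\Lambda$, then $\Lambda(M_1,M_2)\leq(8\Lambda)^4$.
\end{lemma}

\begin{proof}
If $K$ is connected for the pair, then the components of $M_1|K$ and of $M_2|K$ together form a $2$-cover of $K$. The sets connected in $M_1$ or in $M_2$ have growth at most $2\Lambda$. Apply Lemma~\ref{lem:cover}.
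\end{proof}

\begin{lemma}\label{lem:bonds}
If the bonds of a signed graph $\Sigma$ have growth at most $\lambda$, then $\Lambda(F(\Sigma)^*)\leq(4\lambda)^4$. The same holds for a graph and its bond matroid.
\end{lemma}

\begin{proof}
Let $K$ be connected in $F^*$, with $|K|\geq2$. Let $V_K$ be the space of vectors $\delta f$ supported in $K$. Its dimension is the nullity of $K$ in $F^*$.

The vector $\delta f$ vanishes outside $K$ exactly when $f(u)=\sigma(e)f(v)$ for all $e=uv\notin K$. Such an $f$ is zero on the unbalanced components of $\Sigma\backslash K$, and on each balanced component $S$ it is a multiple of a fixed $\pm1$-valued function $f_S$. Extending each $f_S$ by zero, the vectors $\delta f_S$ span $V_K$. An edge meets at most two components. So $V_K$ has a basis in which each edge lies in at most two supports. Choose such a basis with the least total support size.

Suppose that the support of a basis vector $x$ is not a bond. Then some nonzero $y\in V_K$ has support strictly inside that of $x$, and for a suitable $\alpha$ so does $x-\alpha y$. One of $y$ and $x-\alpha y$ can replace $x$ in the basis, a contradiction. So all the supports are bonds.

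If they did not form a $2$-cover of $K$, there would be a partition of $K$ into nonempty sets $K'$ and $K''$ with $V_K=V_{K'}\oplus V_{K''}$. Then $K'$ would be a separator of $K$. Hence Lemma~\ref{lem:cover} applies. A graph is the case of an all-positive signature.
\end{proof}

\section{Zero-free regions}\label{sec:zerofree}

Throughout this section $|q_1|,|q_2|\geq1$. Put
\[
\rho(D)=r_1(D)\log|q_1|+r_2(D)\log|q_2|,\qquad \rho(U\mid D)=\rho(U\cup D)-\rho(D).
\]
The function $\rho$ is nondecreasing and submodular, and $|\psi(D)|=e^{-\rho(D)}$. For disjoint $T,A\subseteq E$ define
\begin{equation}\label{eq:P}
P(T,A)=\sum_{D\subseteq A}\w^D\psi(T\cup D),\qquad \ZZ(A)=P(\emptyset,A).
\end{equation}
Then $\ZZ(\emptyset)=1$ and $\ZZ(E)=\ZZ_\M(q_1,q_2;\w)$. For $e\notin A$ we have
\begin{equation}\label{eq:rec}
\ZZ(A\cup\{e\})=\ZZ(A)+w_eP(\{e\},A).
\end{equation}

\subsection{An expansion for contractions}

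\begin{lemma}\label{lem:expansion}
For disjoint $U,B\subseteq E$ there are coefficients $c_U(Y)$ with $|c_U(Y)|\leq2^{|Y|}e^{-\rho(U\mid Y)}$ such that
\[
P(U,B)=\sum_{\substack{Y\subseteq B\\ Y\text{ rooted at }U}}c_U(Y)\,\w^Y P(Y,B\setminus Y).
\]
\end{lemma}

\begin{proof}
Let $g(D)=\psi(U\cup D)/\psi(D)$ and $c_U(Y)=\sum_{D\subseteq Y}(-1)^{|Y\setminus D|}g(D)$. Then $g(D)=\sum_{Y\subseteq D}c_U(Y)$. Substituting this in $P(U,B)=\sum_{D\subseteq B}\w^D\psi(D)g(D)$ gives the identity, with the sum taken over all $Y\subseteq B$.

For $D\subseteq Y$, submodularity gives $|g(D)|=e^{-\rho(U\mid D)}\leq e^{-\rho(U\mid Y)}$, which proves the bound. If $Y$ is not rooted at $U$, then $U\cup Y$ has a nonempty separator $K\subseteq Y$. In that case $g(D)=g(D\setminus K)$ for all $D\subseteq Y$, and so $c_U(Y)=0$.
\end{proof}

The set $U$ does not appear in the partition functions on the right-hand side. This is what allows an induction on $B$ without any notion of compatibility between polymers.

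\subsection{Small weights}

\begin{theorem}\label{thm:small}
Let $\Lambda(\M)\leq\Lambda$, let $|q_1|,|q_2|\geq1$, and let $|w_e|\leq1/(32\Lambda^2)$ for all $e$. Then $\ZZ_\M(q_1,q_2;\w)\neq0$. Moreover, for all disjoint $T,A\subseteq E$ and all $A'\subseteq A$,
\[
|\ZZ(A')|\leq2^{|A\setminus A'|}|\ZZ(A)|\qquad\text{and}\qquad|P(T,A)|\leq(4\Lambda)^{|T|}|\ZZ(A)|.
\]
\end{theorem}

\begin{proof}
We use induction on $|A|$. Since $4\Lambda|w_e|\leq1/2$, the second inequality for proper subsets of $A$ gives the first inequality for $A$, by~\eqref{eq:rec}.

For $Y\subseteq A$ we then have $|P(Y,A\setminus Y)|\leq(8\Lambda)^{|Y|}|\ZZ(A)|$. This is trivial for $Y=\emptyset$ and follows from the induction hypothesis otherwise. By Lemmas~\ref{lem:expansion} and~\ref{lem:rooted},
\[
|P(T,A)|\leq|\ZZ(A)|\sum_{Y\text{ rooted at }T}\Big(\frac{2\cdot8\Lambda}{32\Lambda^2}\Big)^{|Y|}\leq(4\Lambda)^{|T|}|\ZZ(A)|.
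\]
Finally, the first inequality with $A'=\emptyset$ and $A=E$ shows that $\ZZ(E)\neq0$.
\end{proof}

\subsection{Large $q$}

When the weights are not small, all the decay must come from rank. The difficulty is that $T$ may span, or nearly span, many other elements. We separate out those elements before expanding.

\begin{theorem}\label{thm:large}
Let $\Lambda(\M)\leq\Lambda$ and let $d,W\geq1$. Suppose that $|D|\leq d\,r_i(D)$ for all $D\subseteq E$ and $i=1,2$. If
\[
|q_1|,|q_2|\geq1,\qquad|q_1q_2|\geq(32W\Lambda d)^{8d^2},\qquad|w_e|\leq W\text{ for all }e,
\]
then $\ZZ_\M(q_1,q_2;\w)\neq0$. For any loopless pair one may take $d=6\Lambda$.
\end{theorem}

\begin{proof}
The last statement is Lemma~\ref{lem:density}. Put $\mu=\log|q_1q_2|$ and $L=(1-\frac1{8d})^{-1}$, so that $L\leq1+\frac1{7d}<2$. The hypotheses give
\begin{equation}\label{eq:rho}
\mu|D|/d\leq\rho(D)\leq\mu|D|,\qquad\rho(\{e\})=\mu .
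\end{equation}
We prove by induction on $|A|$ that, for all $A'\subseteq A$ and all $T$ disjoint from $A$,
\begin{align}
|\ZZ(A')|&\leq L^{|A\setminus A'|}|\ZZ(A)|,\label{eq:ind1}\\
|P(T,A)|&\leq e^{-\rho(T)/2}|\ZZ(A)|.\label{eq:ind2}
\end{align}
Inequality~\eqref{eq:ind1} with $A'=\emptyset$ and $A=E$ gives the theorem.

Since $We^{-\mu/2}\leq1/(8d)$, inequality~\eqref{eq:ind1} for $A$ follows from~\eqref{eq:rec} and from~\eqref{eq:ind2} for proper subsets of $A$. It remains to prove~\eqref{eq:ind2}.

\emph{Step 1: the elements nearly spanned by $T$.}
Choose $H\subseteq A$ to maximize
\[
\frac{\mu|H|}{2d}-\rho(T\cup H),
\]
and put $B=A\setminus H$. Comparing $H$ with $\emptyset$ and using~\eqref{eq:rho}, we get
\[
\frac{\mu|H|}{2d}\geq\rho(T\cup H)-\rho(T)\geq\frac{\mu|H|}{d}-\mu|T| .
\]
Hence
\begin{equation}\label{eq:H}
|H|\leq2d|T| .
\end{equation}
Now let $T\subseteq U\subseteq T\cup H$ and $Y\subseteq B$. By submodularity, and by comparing $H$ with $H\cup Y$,
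\begin{equation}\label{eq:gainY}
\rho(Y\mid U)\geq\rho(Y\mid T\cup H)\geq\frac{\mu|Y|}{2d}.
\end{equation}

\emph{Step 2: decay in both $U$ and $Y$.}
The quantity $\rho(U\mid Y)$ is nonnegative, and by~\eqref{eq:rho} it is at least $\mu|U|/d-\mu|Y|$. So
\[
\rho(U\mid Y)\geq\frac{\rho(U\mid Y)}{4d}\geq\frac{\mu|U|}{4d^2}-\frac{\mu|Y|}{4d}.
\]
Together with~\eqref{eq:gainY} and $\rho(U)\geq\rho(T)$, this yields
\begin{equation}\label{eq:gain}
\rho(U\mid Y)+\frac{\rho(Y)}2=\frac{\rho(U)+\rho(U\mid Y)+\rho(Y\mid U)}2\geq\frac{\rho(T)}2+\frac{\mu|U|}{8d^2}+\frac{\mu|Y|}{8d}.
\end{equation}

\emph{Step 3: summation.}
For $Y\subseteq B$ we have
\[
|P(Y,B\setminus Y)|\leq e^{-\rho(Y)/2}|\ZZ(B\setminus Y)|\leq e^{-\rho(Y)/2}L^{|H|+|Y|}|\ZZ(A)| .
\]
The first inequality is trivial for $Y=\emptyset$ and is the induction hypothesis otherwise. The second is~\eqref{eq:ind1}.

Note that $4We^{-\mu/(8d)}\leq1/(2\Lambda)$, and that $\eta:=4\Lambda e^{-\mu/(8d^2)}\leq1/(8Wd)$. By Lemma~\ref{lem:expansion}, inequality~\eqref{eq:gain} and Lemma~\ref{lem:rooted},
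\begin{align*}
|P(U,B)|&\leq L^{|H|}|\ZZ(A)|\,e^{-\rho(T)/2}e^{-\mu|U|/(8d^2)}\sum_{Y\text{ rooted at }U}\big(2WL\,e^{-\mu/(8d)}\big)^{|Y|}\\
&\leq L^{|H|}|\ZZ(A)|\,e^{-\rho(T)/2}\,\eta^{|U|}.
\end{align*}
Splitting the sum~\eqref{eq:P} according to $D\cap H$ gives
\[
P(T,A)=\sum_{T\subseteq U\subseteq T\cup H}\w^{U\setminus T}P(U,B).
\]
Therefore
\[
|P(T,A)|\leq e^{-\rho(T)/2}|\ZZ(A)|\;\eta^{|T|}\big(L(1+W\eta)\big)^{|H|}.
\]
By~\eqref{eq:H}, the last factor is at most $\exp\big((\frac27+\frac14)|T|\big)\leq2^{|T|}$. As $\eta\leq1/8$, inequality~\eqref{eq:ind2} follows.
\end{proof}

\begin{example}
The radius in Theorem~\ref{thm:large} cannot be polynomial in $\Lambda$ alone. For $m\geq2$ the matroid $U_{1,m}$ has growth $m-1$. With all weights equal to $1$ its polynomial is $1+(2^m-1)/q$, which vanishes at $q=1-2^m$.
\end{example}

\section{The converse}\label{sec:converse}

In this section $M=(E,r)$ is a single loopless matroid. We keep the notation~\eqref{eq:P}, with $\psi(D)=q^{-r(D)}$. Crapo's invariant of a set $K\subseteq E$ is
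\[
\beta(K)=(-1)^{r(K)}\sum_{D\subseteq K}(-1)^{|D|}r(D).
\]
For $|K|\geq2$ it is a positive integer if $K$ is connected, and zero otherwise~\cite{crapo}. For $e\in E$, let $\mathcal Y_e$ be the family of nonempty $Y\subseteq E\setminus\{e\}$ such that $Y\cup\{e\}$ is connected.

\begin{lemma}\label{lem:positive}
Let $q<0$, and let all weights equal $z\in(-1,0)$. Then $\ZZ(E)>0$, every $P(Y,E\setminus Y)$ is nonzero, and for each $e\in E$,
\[
\sum_{Y\in\mathcal Y_e}|z|^{|Y|}\,|P(Y,E\setminus Y)|\leq\ZZ(E).
\]
\end{lemma}

\begin{proof}
For any matroid $N$ and element $f$, we have $\ZZ_N=(1+z)\ZZ_{N\backslash f}$ if $f$ is a loop, and $\ZZ_N=\ZZ_{N\backslash f}+(z/q)\ZZ_{N/f}$ otherwise. By induction $\ZZ_N>0$. Now $P(Y,A)$ is $q^{-r(Y)}$ times $\ZZ_N$ for $N=(M/Y)|A$. So $P(Y,A)$ is nonzero, with sign $(-1)^{r(Y)}$.

Let $E'=E\setminus\{e\}$. Write $\ZZ(E')=a+b$, where $a$ collects the terms with $e\in\cl(D)$ and $b$ collects the rest. Then $P(\{e\},E')=a+b/q$ is negative while $a+b$ is positive, so $b>0$. By~\eqref{eq:rec},
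\begin{equation}\label{eq:a}
\ZZ(E)=(1+z)a+(1+z/q)b\geq(1+z)a .
\end{equation}

The indicator of $e\in\cl(D)$ is $1+r(D)-r(D\cup\{e\})$. Its M\"obius transform vanishes at $\emptyset$. At a nonempty $Y\subseteq E'$ it equals $(-1)^{|Y|+r(Y\cup\{e\})}\beta(Y\cup\{e\})$, which is zero unless $Y\in\mathcal Y_e$. For $Y\in\mathcal Y_e$ we have $e\in\cl(Y)$. Hence
\begin{align*}
a&=\sum_{Y\in\mathcal Y_e}(-1)^{|Y|+r(Y)}\beta(Y\cup\{e\})\,z^{|Y|}P(Y,E'\setminus Y)\\
&=\sum_{Y\in\mathcal Y_e}\beta(Y\cup\{e\})\,|z|^{|Y|}\,|P(Y,E'\setminus Y)| .
\end{align*}
For these $Y$ we also have $P(Y,E\setminus Y)=(1+z)P(Y,E'\setminus Y)$. The lemma follows from~\eqref{eq:a} and $\beta\geq1$.
\end{proof}

To count connected sets with this lemma we need lower bounds on the ratios $|P(Y,E\setminus Y)|/\ZZ(E)$. Zero-freeness supplies them on average over $z$.

\begin{theorem}\label{thm:converse}
There is an absolute constant $\gamma$ with the following property. Let $M$ be loopless, let $q<0$ and $0<\varepsilon\leq1$, and put $Q=\max\{1,|q|\}$. If $\ZZ_M(q;\w)\neq0$ whenever all $|w_e|\leq\varepsilon$, then
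\[
\Lambda(M)\leq\frac8\varepsilon\Big(\frac{2Q}\varepsilon\Big)^\gamma .
\]
\end{theorem}

\begin{proof}
For $Y\subseteq E$ let $f_Y(z)=P(Y,E\setminus Y)/\ZZ(E)$, with all weights equal to $z$. This function is holomorphic on $|z|\leq\varepsilon$, and $|f_Y(0)|=|q|^{-r(Y)}\geq Q^{-|Y|}$.

Fix $z$ with $|z|\leq\varepsilon/2$. Give weight $z+\zeta$ to the elements of $Y$ and weight $z$ to the others. Then $\ZZ_M$ becomes a polynomial in $\zeta$ of degree at most $|Y|$, with no zero in $|\zeta|\leq\varepsilon/2$. The ratio of its coefficient of $\zeta^{|Y|}$ to its constant term is $f_Y(z)$. This ratio is either zero or, up to sign, the product of the reciprocals of the roots. Therefore
\[
|f_Y(z)|\leq(2/\varepsilon)^{|Y|}\qquad\text{for }|z|\leq\varepsilon/2 .
\]

Let $I=[-\varepsilon/4,-\varepsilon/8]$. Let $\omega$ be the harmonic measure, seen from $0$, of the slit disc $\{|z|<\varepsilon/2\}\setminus I$; see~\cite{ransford}. The mass $\omega(I)$ is positive, and by scaling it does not depend on $\varepsilon$. Put $\gamma=1/\omega(I)$, and let $\nu$ be the probability measure $\gamma\,\omega|_I$. Since $\log|f_Y|$ is subharmonic,
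\[
-|Y|\log Q\leq\log|f_Y(0)|\leq|Y|\log\frac2\varepsilon+\frac1\gamma\int\log|f_Y|\,d\nu .
\]
By Jensen's inequality, $\int|f_Y|\,d\nu\geq(2Q/\varepsilon)^{-\gamma|Y|}$.

Now divide the inequality of Lemma~\ref{lem:positive} by $\ZZ(E)$ and integrate it against $\nu$. As $|z|\geq\varepsilon/8$ on $I$, we obtain
\[
\sum_{Y\in\mathcal Y_e}\Big(\frac\varepsilon8\Big(\frac\varepsilon{2Q}\Big)^\gamma\Big)^{|Y|}\leq1 .
\]
For $k\geq2$, the terms with $|Y|=k-1$ correspond to the connected $k$-sets containing $e$. This gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (a) implies (b) by Theorem~\ref{thm:large}, and (c) by Theorem~\ref{thm:small}. Each of (b) and (c) contains (d) as a special case. Condition (d) implies (a) by Theorem~\ref{thm:converse}. For the last statement, bonds are connected sets of the dual matroid, and Lemma~\ref{lem:bonds} gives the other direction.
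\end{proof}

\begin{remark}
The converse needs the freedom to vary the weights. The graphs formed by $m$ triangles on a common edge have unbounded growth, but their only chromatic roots are $0$, $1$ and $2$. We do not know whether (d) may be replaced by zero-freeness at a single positive $q\neq1$. Nor do we know whether circuits may replace connected sets in (a) for arbitrary matroids.
\end{remark}

\section{Flows and colorings}\label{sec:flows}

\begin{corollary}\label{cor:graphflow}
If the bonds of a bridgeless graph have growth at most $\lambda$, then every complex root $q$ of its flow polynomial satisfies $|q|<\big(96(4\lambda)^4\big)^{72}$.
\end{corollary}

\begin{proof}
Contracting one edge of a bond of size $2$ preserves the flow polynomial and creates no new bonds. The flow polynomial is also multiplicative over components. So we may assume that the graph is $3$-edge-connected.

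If deleting $D$ leaves $k\geq2$ components, then $|D|\geq3k/2$. So $r^*(D)=|D|-k+1\geq|D|/3$, and this also holds when $k=1$. Apply Lemma~\ref{lem:bonds} and Theorem~\ref{thm:large} with $d=3$ and $W=1$.
\end{proof}

\begin{example}
Suppose that $\Gamma$ has maximum degree at most $\Delta$ and edge expansion at least $h>0$. A bond of size $k$ has a connected side with at most $k/h$ vertices. A given vertex lies in at most $(e\Delta)^{j-1}$ connected sets of $j$ vertices. So the growth of the bonds is bounded in terms of $\Delta$ and $h$, whatever the girth. The corollary applies equally to non-expanding graphs, such as those obtained from a finite part of a uniformly percolating graph by wiring the boundary (see Appendix~\ref{app:rc}).
\end{example}

We turn to signed graphs. The pair $(F^*,M^*)$ is loopless when $\Gamma$ has no bridge and $F(\Sigma)$ has no coloop.

\begin{corollary}\label{cor:signed}
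For all $\lambda,W\geq1$ there is $R$ with the following property. Let $\Sigma=(\Gamma,\sigma)$ have $(F^*,M^*)$ loopless, and suppose that the bonds of $\Gamma$ and the bonds of $\Sigma$ each have growth at most $\lambda$. Then
\[
\ZZ_{(F^*,M^*)}(s,t;\w)\neq0\qquad\text{whenever }|s|,|t|\geq1,\ |st|\geq R\text{ and all }|w_e|\leq W .
\]
In particular $T_\Sigma(X,Y,Z)\neq0$ whenever
\[
|X-1|\leq W,\qquad|X-1|^{-1}\leq|Z-1|\leq|Y-1|,\qquad|(X-1)(Y-1)|\geq R,
\]
and for every $t\geq1$ all complex roots $s$ of $\Phi_\Sigma(s,t)$ satisfy $|s|<\max\{1,R/t\}$.

Conversely, if the displayed non-vanishing of $\ZZ_{(F^*,M^*)}$ holds with $W=1$, then both families of bonds have growth bounded in terms of $R$.
\end{corollary}

\begin{proof}
Lemmas~\ref{lem:bonds} and~\ref{lem:pair} bound $\Lambda(F^*,M^*)$ in terms of $\lambda$, so Theorem~\ref{thm:large} applies. The statements about $T_\Sigma$ and $\Phi_\Sigma$ follow from~\eqref{eq:dual} and the definition of $\Phi_\Sigma$. For the converse we may assume $R\geq1$. Apply Theorem~\ref{thm:converse} at $(s,t)=(-R,1)$ and at $(s,t)=(1,-R)$.
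\end{proof}

On the coloring side, suppose that $\Gamma$ is loopless with maximum degree $\Delta$. Every connected set of $(F,M)$ is the edge set of a connected subgraph, so $\Lambda(F,M)=O(\Delta)$. By~\eqref{eq:primal}, Theorem~\ref{thm:large} then gives a zero-free region for $T_\Sigma$ with $|Y-1|$ bounded. At $Y=0$ this covers the polynomials that count colorings by a set with an involution~\cite{GLRV}, uniformly in the number $t\geq1$ of fixed colors.

\section{Short bases}\label{sec:sparse}

For a matrix with sparse rows the induction can be run on subspaces, one coordinate at a time. This gives a linear bound.

\begin{theorem}\label{thm:sparse}
Let $M$ be a loopless matroid represented over a field by a matrix with at most $\ell$ nonzero entries in each row, where $\ell\geq1$. Then $\chi_M(q)\neq0$ for all complex $q$ with $|q|\geq7\ell+3$.
\end{theorem}

\begin{proof}
Identify each element with its column. For a subspace $U$ of the ambient space and a set $A\subseteq E$, put
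\[
P(U,A)=\sum_{D\subseteq A}(-1)^{|D|}q^{-\dim(U+\langle D\rangle)},\qquad\ZZ(A)=P(0,A).
\]
For $f\in A$ we have
\begin{equation}\label{eq:subrec}
P(U,A)=P(U,A\setminus\{f\})-P(U+\langle f\rangle,A\setminus\{f\}).
\end{equation}
Let $L=(7/5)^{1/\ell}$ and $x=1-1/L$. Then
\[
\frac1x=1+\frac1{L-1}\leq1+\frac{\ell}{\log(7/5)}\leq1+3\ell,
\]
and so $|q|x\geq7/3$. We prove that
\begin{equation}\label{eq:subclaim}
|P(U,A)|\leq x^{\dim U}|\ZZ(A)|
\end{equation}
by induction on $|A|$ and then on $k=\dim U$. By~\eqref{eq:subrec} with $U=0$, the statement for proper subsets of $A$ gives
\[
|\ZZ(A')|\leq L^{|A\setminus A'|}|\ZZ(A)|\qquad\text{for all }A'\subseteq A.
\]
With $A'=\emptyset$ and $A=E$ this proves the theorem.

Inequality~\eqref{eq:subclaim} is trivial if $k=0$. If some $f\in A$ lies in $U$, then $P(U,A)=0$ by~\eqref{eq:subrec}. Otherwise choose a coordinate $i$ that does not vanish identically on $U$, and let $U_0=\{u\in U:u_i=0\}$. Let $f_1,\dots,f_m$ be the columns in $A$ with nonzero $i$th entry, so that $m\leq\ell$. Put $A_j=A\setminus\{f_1,\dots,f_j\}$.

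Every column in $A_m$ has $i$th entry zero. Hence $\dim(U+\langle D\rangle)=1+\dim(U_0+\langle D\rangle)$ for $D\subseteq A_m$. Applying~\eqref{eq:subrec} repeatedly, we get
\[
P(U,A)=q^{-1}P(U_0,A_m)-\sum_{j=1}^mP(U+\langle f_j\rangle,A_j).
\]
The subspace $U_0$ has dimension $k-1$, and each $U+\langle f_j\rangle$ has dimension $k+1$. By induction, and since $xL=L-1$,
\[
|P(U,A)|\leq x^k|\ZZ(A)|\Big(\frac{L^m}{|q|x}+x\sum_{j=1}^mL^j\Big)=x^k|\ZZ(A)|\Big(\frac{L^m}{|q|x}+L^m-1\Big).
\]
As $L^m\leq7/5$, the last bracket is at most $\frac35+\frac25=1$.
\end{proof}

\begin{corollary}\label{cor:JS}
All complex roots have modulus less than $7\ell+3$ for each of the following polynomials:
\begin{enumerate}[(i)]
\item the characteristic polynomial of a loopless binary matroid whose cocycle space is spanned by sets of size at most $\ell$;
\item the flow polynomial of a bridgeless graph whose cycle space is spanned by cycles of length at most $\ell$;
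\item the flow polynomial $\Phi_\Sigma(s,1)$ for groups of odd order, when $F(\Sigma)$ has no coloop and the real flows of $\Sigma$ are spanned by flows supported on at most $\ell$ edges.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case, take the spanning vectors as the rows of a matrix. This matrix represents the given binary matroid, $M(\Gamma)^*$ and $F(\Sigma)^*$ respectively.
\end{proof}

Parts (i) and (ii) are the two conjectures of Jackson and Sokal. For instance, the fundamental cycles of a breadth-first search tree show that the flow roots of a bridgeless graph of diameter $D$ have modulus less than $14D+10$.

\appendix
\section{The random-cluster model at low temperature}\label{app:rc}

Let $\Gamma$ be an infinite, connected, locally finite graph. It satisfies the \emph{Peierls condition} if there is $K\geq1$ such that every vertex is separated from infinity by at most $K^k$ minimal edge cutsets of size $k$, for every $k$. By~\cite{EST}, this holds if and only if there is $p<1$ for which Bernoulli bond percolation satisfies $\inf_v\mathbb P_p(v\leftrightarrow\infty)>0$. For analyticity results in the Bernoulli case $q=1$, see Georgakopoulos and Panagiotis~\cite{GP}.

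\begin{corollary}
Suppose that $\Gamma$ satisfies the Peierls condition, and let $q\geq1$. There is $p_0<1$, depending only on $K$ and $q$, such that the probability of every cylinder event under the wired random-cluster measure with parameters $(p,q)$ is an analytic function of $p\in(p_0,1]$.
\end{corollary}

\begin{proof}
Exhaust $\Gamma$ by finite connected vertex sets $V_n$ such that $\Gamma-V_n$ has no finite component. Form $\Gamma_n$ by identifying all vertices outside $V_n$ and deleting the edges between them. A bond of $\Gamma_n$ through an edge $uv$ is a minimal cutset of $\Gamma$ separating $u$ or $v$ from infinity. So the bonds of $\Gamma_n$ have growth at most $2K^2$. By Lemma~\ref{lem:bonds}, the matroids $M(\Gamma_n)^*$ have growth at most some $\Lambda=\Lambda(K)$.

Put $w=q(1-p)/p$. In the random-cluster measure on $\Gamma_n$, the set of closed edges equals $D$ with probability proportional to $w^{|D|}q^{-r^*(D)}$. Thus all edges of a given finite set $T$ are closed with probability
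\[
w^{|T|}\,\frac{P(T,E\setminus T)}{\ZZ(E)},
\]
computed in $M(\Gamma_n)^*$. By Theorem~\ref{thm:small}, which allows loops, this expression is holomorphic and bounded by $1$ on the disc $|w|<1/(32\Lambda^2)$. For real $w\geq0$ it converges as $n\to\infty$ to the corresponding probability under the wired measure~\cite{grimmett}. By Vitali's theorem the limit is holomorphic on the disc. The indicator of any cylinder event is a finite linear combination of indicators of such events.
\end{proof}

\end{document}
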